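\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\cO{\mathcal{O}}
\newcommand\frc{\mathfrak{c}}
\newcommand\frg{\mathfrak{g}}
\newcommand\fm{\mathfrak{m}}
\newcommand\frs{\mathfrak{s}}
\newcommand\frt{\mathfrak{t}}
\newcommand\xch{\mathbb{X}^*}
\newcommand\xcoch{\mathbb{X}_*}
\newcommand\upH{\mathrm{H}}
\newcommand\PD{\mathrm{PD}}
\newcommand\SL{\mathrm{SL}}
\newcommand\ad{\mathrm{ad}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\cl}{cl}
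\newcommand\sss{\subsubsection}
\newcommand\ot{\otimes}
\newcommand\ov{\overline}
\newcommand\wt{\widetilde}

\title{An elementary proof of the polar partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Ng\^o and Yun that the dual of a loop Lie algebra is partitioned by polar data. The proof runs on averaging and Gauss's lemma. It shows that the pieces in the Chevalley base are the open unit balls of an ultrametric, and it gives their equations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Character sheaves on a reductive Lie algebra come, by Fourier transform, from coadjoint orbits \cite{Lu}. For a reductive group $G$ over $F=k(\!(t)\!)$, Ng\^o and Yun \cite{NY} replace the orbits by thicker invariant subsets $Z_{(M,\lambda)}$ of the dual loop Lie algebra $L\frg^*$. These are indexed by {\em polar data}, and are pulled back from subschemes $Y_{(M,\lambda)}$ of the loop space $L\frc^*$ of the Chevalley base. The main theorem \cite[Theorem 2.6.7]{NY} says that, taking one polar datum from each $G(F)$-conjugacy class, one gets a partition.

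The proof in \cite{NY} is the only one we know of, and it relies on three results that are not proved there. The first is that stabilizers in the Weyl group remain parabolic in characteristic $p$ (cf.\ \cite{St-tor}). It is used together with the correspondence between twisted Levi subgroups and $\QQ$-closed root subsystems. The second is the triviality of torsors under connected reductive groups over a $C_1$-field (\cite{St-reg}, and \cite{BS} for imperfect fields), which also underlies the lifting of points of $\frc^*(F)$ to maximal $F$-tori. The third is that the $Y_{(M,\lambda)}$ exist as finitely presented closed subschemes \cite[Lemma 2.6.4]{NY}. Its proof is left to a sequel, and is announced to use the work of Bouthier, Kazhdan and Varshavsky \cite{BKV}.

Here we prove the theorem under the same hypotheses, including the scheme structure, and quote none of these three results. Each is replaced by a short direct argument.
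\begin{itemize}
\item Averaging a Laurent tail over its stabilizer trades it for an integral weight. This produces the Levi subgroup and its Weyl group in a single step (Lemma \ref{l:Levi}).
\item Taking the barycenter of a Galois orbit moves the descent problem to the residue field (Lemma \ref{l:descent}).
\item By Gauss's lemma, each piece is defined by a bound on one resultant (Lemma \ref{l:ball}).
\end{itemize}
Apart from textbook facts on reductive groups, reflection groups and Galois cohomology, we use two classical theorems over $k$. They are stated in \S\ref{sss:inputs}.

Section 2 contains the definitions. Section 3 proves the three lemmas and deduces that the $Y_{(M,\lambda)}$ are the fibers of the map ``take the polar part'' (Theorem \ref{th:main}). The sheaf-theoretic statements announced in \cite[\S3]{NY} are not considered.

We keep from \cite{NY} the plan of covering $\frc^*(F)$ by maximal tori and of obtaining conjugacy from the connectedness of a stabilizer. The link with Jordan decomposition is noted in \cite[Remark 2.6.8]{NY}, and the parallel classification of semisimple classes is in \cite[Lemma 3.15]{Ya}. Passing to characteristic zero by averaging is a standard device. Lemma \ref{l:descent} is a known special case of Steinberg's theorem. Our proof is a version, inside one apartment, of the Bruhat--Tits fixed point argument; compare Gille's proof for split semisimple groups \cite[Proposition 3.1]{Gi} and the loop torsors of \cite{GP}. The identity in Lemma \ref{l:ball} is modeled on Krasner's distance between Eisenstein polynomials, see \cite{Kr} and \cite{PR}. Finally, Galois-stable Weyl orbits of Puiseux tails, without the residue term, are familiar as the irregular classes of meromorphic connections, see \cite{BY} and \cite{DRY}.

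\section{Polar data}

We recall the definitions of \cite[\S2]{NY}, phrasing them over the maximal tame extension of $F$.

\subsection{The local field}
Fix an algebraically closed field $k$ of characteristic $p$. Put
\begin{equation*}
F=k(\!(t)\!),\qquad \cO_F=k[\![t]\!],\qquad K=\bigcup_{p\nmid m}k(\!(t^{1/m})\!).
\end{equation*}
The absolute Galois group of $K$ is pro-$p$ (trivial if $p=0$). The group $\Gamma=\Gal(K/F)$ is isomorphic to $\prod_{\ell\ne p}\ZZ_\ell$, and we fix a topological generator $\sigma$. All cocycles of $\Gamma$ are continuous.

Let $|\cdot|$ be a $t$-adic absolute value on $K$, and put
\begin{equation*}
K^+=\{x\in K:|x|<1\},\qquad \Omega=K/K^+.
\end{equation*}
In \cite{NY}, dual Lie algebras take values in differential forms. We trivialize these by $dt/t$, so that the regular forms correspond to $K^+$.

\subsection{Reductive groups}
As in \cite{NY}, $G$ is a connected reductive $F$-group satisfying
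\begin{equation}\label{hyp}
\mbox{the group splits over $K$, and $p$ does not divide the order of its Weyl group.}
\end{equation}
This condition passes to inner twists. Every torus in $G_K$ is split, because the Galois group of $K$ acts on the characters of a maximal torus through the Weyl group, hence trivially. So \eqref{hyp} also passes to twisted Levi subgroups, and any two maximal tori of a Levi subgroup $M\subset G_K$ are conjugate under $M(K)$. Characters and cocharacters are always taken over $K$.

Fix a maximal $F$-torus $T\subset G$, with normalizer $N$ and Weyl group $W=N(K)/T(K)$. Put
\begin{equation*}
X=\xch(T),\qquad V=X\ot K=\frt^*(K),\qquad V^+=X\ot K^+,\qquad \ov V=V/V^+=X\ot\Omega.
\end{equation*}
The group $W\rtimes\Gamma$ acts on all four. We call elements of $\ov V$ {\em tails}.

For a Levi subgroup $M\subset G_K$, we identify $\fm^*$ with the subspace of $\frg^*_K$ fixed by the maximal central torus of $M$. For a maximal torus $S\subset M$ this gives
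\begin{equation*}
\xch(M)\ot K\subset \frs^*(K)\subset\fm^*(K)\subset\frg^*(K),
\end{equation*}
and $M$ fixes the first space pointwise.

\sss{Two classical theorems}\label{sss:inputs}
Let $H_0$ be a connected reductive group over $k$. A {\em Borel pair} is a Borel subgroup together with a maximal torus in it.
\begin{enumerate}
\item[(A)] If $S_0\subset H_0$ is a maximal torus whose Weyl group $W_0$ has order prime to $p$, then restriction is an isomorphism $k[\mathfrak{h}_0^*]^{H_0}\cong k[\frs_0^*]^{W_0}$, and this is a polynomial ring. See \cite[Theorem 4]{KW} and \cite[Theorem 1.1(iv),(v)]{ST} for the first assertion, and \cite[Ch.\ V, \S5]{Bou} for the second.
\item[(B)] An automorphism of $H_0$ of finite order prime to $p$ preserves a Borel pair \cite[Theorem 7.5]{St-end}.
\end{enumerate}

\sss{The Chevalley base}
Let $\chi:\frg^*\to\frc^*=\operatorname{Spec}F[\frg^*]^G$ be the quotient map, and write $\chi_M$ for its analog for $M$. By (A) we have $\frc^*_K=\frt^*_K/W$, and a minimal set of homogeneous generators of $F[\frg^*]^G$ identifies $\frc^*$ with $\mathbb{A}^r_F$. On points,
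\begin{equation}\label{c points}
\frc^*(K)=V/W,\qquad \frc^*(F)=(V/W)^\Gamma.
\end{equation}
To see this, let $A$ be the coordinate ring of the reduced fiber of $\frt^*_K\to\frc^*_K$ over a $K$-point. It is a finite product of fields, and $A^W=K$ by averaging. So $W$ permutes the factors transitively, and each factor is Galois over $K$ of degree dividing $|W|$, hence equal to $K$.

Reduction modulo $V^+$ now defines the {\em polar part} map
\begin{equation*}
\pol:\frc^*(F)\to(\ov V/W)^\Gamma.
\end{equation*}
It is surjective, since representing a tail by a sum of terms $t^q$ with $q\le0$ gives a $W\rtimes\Gamma$-equivariant section of $V\to\ov V$.

\sss{Loop spaces}
For an affine $F$-scheme $U$, the ind-scheme $LU$ over $k$ has $LU(R)=U(R(\!(t)\!))$. A subscheme of $L\frc^*=L\mathbb{A}^r$ is {\em fp-closed} if, for some $d$, it is the preimage in $(t^{-d}\cO_F)^r$ of a closed subscheme of the finite-dimensional affine $k$-space $(t^{-d}\cO_F/t^d\cO_F)^r$. The same then holds for all larger $d$.

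Such a preimage is the product of the closed subscheme with an infinite-dimensional affine space, so one is reduced if and only if the other is. By the Nullstellensatz, a reduced fp-closed subscheme is determined by its $k$-points, and two fp-closed subschemes without a common $k$-point are disjoint.

A {\em partition} of $LU$ means a family of pairwise disjoint closed sub-ind-schemes that contains every $k$-point, as in the proof of \cite[Theorem 2.6.7]{NY}.

\sss{Topologically nilpotent elements}
Let $M\subset G_K$ be a Levi subgroup with maximal torus $S$. An element $y\in\fm^*(K)$ is {\em topologically nilpotent} if $\chi_M(y)=\chi_M(u)$ for some $u\in\xch(S)\ot K^+$. The choice of $S$ does not matter.

The definition in \cite[\S2.3.2]{NY} asks that the homogeneous invariants of positive degree of a $k$-form of $M$ take values in $K^+$ at $y$. This is equivalent, by \eqref{c points} for $M$, because each coordinate of $u$ is a root of a monic polynomial whose lower coefficients are such invariants.

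Translation by an element of $\xch(M)\ot K$ commutes with $M$, and so preserves the ring of $M$-invariant functions. Thus for $y$ and $u$ as above,
\begin{equation}\label{translate}
\chi_M(z+y)=\chi_M(z+u)\quad\mbox{and}\quad \chi(z+y)=\chi(z+u)\qquad\mbox{for all }z\in\xch(M)\ot K.
\end{equation}

\subsection{Polar data and polar subsets}

\begin{defn}
A {\em polar datum over $K$} is a pair $\xi=(M,\lambda)$ of a Levi subgroup $M\subset G_K$ and an element $\lambda\in\xch(M)\ot\Omega$, such that $\langle\alpha^\vee,\lambda\rangle\ne0$ for every root $\alpha$ of $G_K$ that is not a root of $M$. Roots are taken with respect to any maximal torus of $M$. We write $\PD(G)$ for the set of polar data over $K$ that are fixed by $\Gamma$.
\end{defn}

This is the set defined in \cite[Definition 2.6.2]{NY}. Indeed, the $\Gamma$-stable Levi subgroups of $G_K$ are the twisted Levi subgroups of $G$. For such an $M$, the spaces $\frt_M^*$ and $\frt^*_{M,tn}$ of \cite{NY} are the $\Gamma$-invariants in $\xch(M)\ot K$ and $\xch(M)\ot K^+$. By averaging, their quotient is $(\xch(M)\ot\Omega)^\Gamma$.

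\begin{defn}
For $\xi=(M,\lambda)\in\PD(G)$, choose a $\Gamma$-invariant lift $\wt\lambda\in\xch(M)\ot K$ of $\lambda$, and put
\begin{equation*}
\underline Y_\xi=\{\chi(\wt\lambda+y): y\in\fm^*(F)\mbox{ topologically nilpotent}\}\subset\frc^*(F).
\end{equation*}
\end{defn}
By \eqref{translate}, this set does not depend on the lift.

\section{The polar partition}

The next three subsections are independent of one another.

\subsection{The Levi subgroup of a tail}

\begin{lemma}\label{l:Levi}
For each $\lambda\in\ov V$ there is a unique Levi subgroup $M_\lambda\supset T_K$ such that $\xi_\lambda=(M_\lambda,\lambda)$ is a polar datum over $K$. Its Weyl group is the stabilizer $W_\lambda$ of $\lambda$.
\end{lemma}
\begin{proof}
The roots of $M_\lambda$ must be those with $\langle\alpha^\vee,\lambda\rangle=0$, which gives uniqueness.

Let $X'=X^{W_\lambda}$, a direct summand of $X$. Averaging over $W_\lambda$ shows that $\lambda\in X'\ot\Omega$. Hence the pointwise stabilizer of $X'$ is exactly $W_\lambda$, and a generic weight $\mu\in X'$ has $W_\mu=W_\lambda$.

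Let $M_\lambda$ be the Levi subgroup whose roots are those with $\langle\alpha^\vee,\mu\rangle=0$; it is standard for any chamber in which $\mu$ is dominant. Its Weyl group is $W_\mu$, as for any point of the real reflection representation \cite[Ch.\ V, \S3.3]{Bou}. So $\xch(M_\lambda)=X'$ and $\lambda\in\xch(M_\lambda)\ot\Omega$. Finally, if $\langle\alpha^\vee,\lambda\rangle=0$, then $s_\alpha\in W_\lambda=W_\mu$, so $\alpha$ is a root of $M_\lambda$.
\end{proof}

By uniqueness, the map $\lambda\mapsto\xi_\lambda$ commutes with $N(K)$ and with $\Gamma$.

\begin{cor}\label{c:class}
The map $\lambda\mapsto\xi_\lambda$ induces a bijection from $\ov V/W$ to the set of $G(K)$-orbits of polar data over $K$. The stabilizer of $(M,\lambda)$ in $G(K)$ is $M(K)$.
\end{cor}
\begin{proof}
Every Levi subgroup has a conjugate containing $T_K$, so the map is onto. Suppose $g\xi_\lambda=\xi_{\lambda'}$. The group $M_\lambda(K)$ fixes $\xi_\lambda$ and is transitive on the maximal tori of $M_\lambda$. After multiplying $g$ on the right by an element of this group, we may therefore assume $g\in N(K)$. Its image $w\in W$ satisfies $w\lambda=\lambda'$. If $\lambda=\lambda'$, then $w$ lies in the Weyl group of $M_\lambda$, so $g\in M_\lambda(K)$.
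\end{proof}

We write $\cl(\xi)\in\ov V/W$ for the orbit corresponding to $\xi$. It is fixed by $\Gamma$ when $\xi\in\PD(G)$.

\subsection{Galois descent}
The following lemma is covered by the theorem on $C_1$-fields used in \cite{NY} and by the standard cohomology of tori. A reader who grants these may skip the proof.

\begin{lemma}\label{l:descent}
Let $H$ be a connected reductive $F$-group satisfying \eqref{hyp}. Then $\upH^1(\Gamma,H(K))$ is trivial. If $H$ is a torus, so is $\upH^2(\Gamma,H(K))$.
\end{lemma}
\begin{proof}
Suppose first that $H$ is a torus. For $m$ prime to $p$, the $m$-th power map on $H(K)$ is onto with finite kernel. Since $\Gamma$ has cohomological dimension one, multiplication by $m$ is surjective on $\upH^1$ and injective on $\upH^2$. Now $\upH^1$ is killed by the degree of a tame splitting field, by Hilbert's Theorem 90, and each class in $\upH^2$ is killed by some $m$ prime to $p$. So both groups vanish.

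Next we show that any $H$ has a Borel pair over $F$. Let $S\subset H$ be a maximal $F$-torus. Consider the $k$-forms of the split pair $(H_K,S_K)$, viewed as Hopf $k$-subalgebras of $K[H]$. By the existence and isomorphism theorems for split groups, they form a single orbit under the adjoint torus $S_\ad(K)$. The stabilizer consists of the elements on which all roots take values in $k^\times$. The $k$-forms are thus a torsor under
\begin{equation*}
\xcoch(S_\ad)\ot(K^\times/k^\times),
\end{equation*}
which is uniquely divisible by every integer prime to $p$. The group $\Gamma$ acts on this torsor by affine maps, with finite orbits of size prime to $p$. The barycenter of an orbit is a $\Gamma$-stable $k$-form $H_0$. On it $\sigma$ acts by a $k$-automorphism of finite order prime to $p$, which preserves a Borel pair by (B). The base change of this pair to $K$ is $\Gamma$-stable.

Finally, let $(B,S')$ be a $\Gamma$-stable Borel pair and $c$ a cocycle in $H(K)$. The inner twist of $H$ by $c$ also has a Borel pair over $F$, which we may write as $g(B,S')g^{-1}$ with $g\in H(K)$. The cocycle $g^{-1}c_\gamma\gamma(g)$ then normalizes $(B,S')$. So it takes values in $S'(K)$, and it is a coboundary by the torus case.
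\end{proof}

\subsection{The equations of a ball}
A basis of $X$ identifies $\Sym_K(V)$ with a polynomial ring over $K$. Let $\|\cdot\|$ be the largest absolute value of a coefficient. This norm is multiplicative by Gauss's lemma. On $V$ it is $W$-invariant, with open unit ball $V^+$.

\begin{lemma}\label{l:ball}
Each fiber of $\pol$ is the set of $k$-points of a unique reduced fp-closed subscheme of $L\frc^*$.
\end{lemma}
\begin{proof}
Consider the fiber over the class of $v_0\in V$. The coefficients of
\begin{equation*}
R(v)=\prod_{w\in W}(wv-v_0)\in\Sym_K(V)
\end{equation*}
are $W$-invariant polynomials in $v$. Hence they are polynomials $R_j(a)$, with coefficients in $K$, in the coordinates of $a=\chi(v)$.

Given $a\in\frc^*(F)$, choose the lift $v\in V$ so that $\delta=\|v-v_0\|$ is minimal. Then $a$ lies in our fiber if and only if $\delta<1$. Write $wv-v_0=w(v-v_0)+(wv_0-v_0)$. The ultrametric inequality and the minimality of $\delta$ give $\|wv-v_0\|=\max(\delta,\|wv_0-v_0\|)$. Therefore
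\begin{equation*}
\|R(v)\|=\prod_{w\in W}\max(\delta,\|wv_0-v_0\|).
\end{equation*}
The right side is strictly increasing in $\delta$, thanks to the factor $w=1$. So the fiber is defined by
\begin{equation}\label{resultant}
|R_j(a)|<C\ \mbox{ for all $j$},\qquad\mbox{where }C=\prod_{w\in W}\max(1,\|wv_0-v_0\|).
\end{equation}

The fiber lies in the bounded set $\chi(v_0+V^+)$, hence in some $(t^{-d}\cO_F)^r$. On this lattice expand $R_j(a)=\sum_qR_{j,q}(a)t^q$. Here $q$ runs over a fixed subset of some $\frac1m\ZZ$ that is bounded below, and each $R_{j,q}$ is a polynomial in finitely many Laurent coefficients of $a$. Condition \eqref{resultant} is the vanishing of the finitely many $R_{j,q}$ with $|t|^q\ge C$. The radical of the ideal they generate defines the required subscheme. It is unique because it is determined by its $k$-points.
\end{proof}

\subsection{The partition}

\begin{theorem}\label{th:main}
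The map $\cl:\PD(G)/G(F)\to(\ov V/W)^\Gamma$ is a bijection, and for all $\xi\in\PD(G)$,
\begin{equation}\label{fiber}
\underline Y_\xi=\pol^{-1}(\cl(\xi)).
\end{equation}
This is the set of $k$-points of a unique reduced fp-closed subscheme $Y_\xi\subset L\frc^*$. For $\xi$ ranging over $\PD(G)/G(F)$, the $Y_\xi$ partition $L\frc^*$, and their preimages $Z_\xi$ partition $L\frg^*$.
\end{theorem}
\begin{proof}
(1) {\em The map $\pol$ is constant on $\underline Y_\xi$, with value $\cl(\xi)$.} Let $a=\chi(\wt\lambda+y)\in\underline Y_\xi$. Conjugating $\xi$, $\wt\lambda$ and $y$ by $G(K)$ changes neither $a$ nor $\cl(\xi)$, so we may assume $\xi=\xi_\lambda$. By \eqref{translate}, $a=\chi(\wt\lambda+u)$ with $u\in V^+$. Hence $\pol(a)=W\lambda$.

(2) {\em The map $\cl$ is injective on $\PD(G)/G(F)$.} Let $\xi=(M,\lambda)$ and $\xi'$ be elements of $\PD(G)$ with the same image. By Corollary \ref{c:class}, $\xi'=g\xi$ for some $g\in G(K)$, and the cocycle $g^{-1}\gamma(g)$ lies in $M(K)$. By Lemma \ref{l:descent} it equals $h^{-1}\gamma(h)$ for some $h\in M(K)$. Then $gh^{-1}\in G(F)$ carries $\xi$ to $\xi'$.

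(3) {\em Every $a\in\frc^*(F)$ lies in some $\underline Y_\xi$.} By \eqref{c points}, $a=\chi(v)$ with $v\in V$, and $w\sigma(v)=v$ for some $w\in W$. Let $\Delta$ be a finite quotient through which $\Gamma$ acts on $W$. The element $w\sigma\in W\rtimes\Delta$ has order prime to $p$, so there is a cocycle $\Gamma\to W$ taking $\sigma$ to $w$. The obstruction to lifting it to $N(K)$ lies in $\upH^2$ of the corresponding twist of $T$ \cite[Ch.\ I, \S5.6]{Se}. By Lemma \ref{l:descent}, a lift exists and has the form $g^{-1}\gamma(g)$ with $g\in G(K)$.

Let $\ov v\in\ov V$ be the image of $v$. As $g^{-1}\sigma(g)$ represents $w$, both $gv$ and $\xi=g\xi_{\ov v}$ are fixed by $\sigma$, hence by $\Gamma$. Write $\xi=(M,\lambda)$. Then $gv-\wt\lambda$ lies in $\fm^*(F)\cap gV^+$, so it is topologically nilpotent. Thus $a=\chi(gv)\in\underline Y_\xi$.

By (1) and (2), the sets $\underline Y_\xi$ for distinct conjugacy classes lie in distinct fibers of $\pol$. Conjugate data give the same set, so by (3) each $\underline Y_\xi$ is a whole fiber and every fiber occurs. This proves \eqref{fiber}. It also shows that $\cl$ is surjective, because $\pol$ is. Lemma \ref{l:ball} supplies the subschemes $Y_\xi$. Each $k$-point of $L\frc^*$ lies on exactly one of them, so they form a partition. Pulling back along $\chi$ gives the partition of $L\frg^*$.
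\end{proof}

\begin{remark}
The minimal distance $\|v-v'\|$ between lifts of two points is an ultrametric on $\frc^*(F)$. By \eqref{fiber}, the sets $\underline Y_\xi$ are its open balls of radius one. Changing the uniformizer multiplies $dt/t$ by a unit, and so does not affect this ultrametric.
\end{remark}

\subsection{The example of $\SL_2$}
Let $G=\SL_2$ and $p\ne2$. Then $V=K$, $W=\{\pm1\}$, and $\chi(v)=-v^2$ in the basis $(dt/t)^2$. For $a_0=\chi(v_0)\in F$, the resultant is $R=(v-v_0)(-v-v_0)=a-a_0$. By \eqref{resultant}, the piece through $a_0$ is
\begin{equation*}
\{a\in F: |a-a_0|<\max(1,|a_0|^{1/2})\}.
\end{equation*}
This one formula gives the three families computed in \cite[\S2.7]{NY}. The polar datum is $(G,0)$ if $|a_0|<1$. Otherwise $M$ is a split or a nonsplit torus, according as the valuation of $a_0$ is even or odd.

\begin{thebibliography}{99}

\bibitem{BY} P. Boalch and D. Yamakawa, {\em Twisted wild character varieties}, arXiv:1512.08091.

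\bibitem{BS} A. Borel and T. A. Springer, {\em Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. 20 (1968), 443--497.

\bibitem{Bou} N. Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem{BKV} A. Bouthier, D. Kazhdan and Y. Varshavsky, {\em Perverse sheaves on infinite-dimensional stacks, and affine Springer theory}, Adv. Math. 408 (2022).

\bibitem{DRY} J. Dou\c{c}ot, G. Rembado and D. Yamakawa, {\em Twisted local $G$-wild mapping class groups}, arXiv:2504.01701.

\bibitem{Gi} P. Gille, {\em Semi-simple groups that are quasi-split over a tamely-ramified extension}, arXiv:1707.02977.

\bibitem{GP} P. Gille and A. Pianzola, {\em Torsors, reductive group schemes and extended affine Lie algebras}, arXiv:1109.3405.

\bibitem{KW} V. Kac and B. Weisfeiler, {\em Coadjoint action of a semi-simple algebraic group and the center of the enveloping algebra in characteristic $p$}, Indag. Math. 38 (1976), 136--151.

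\bibitem{Kr} M. Krasner, {\em Nombre des extensions d'un degr\'e donn\'e d'un corps $\mathfrak{p}$-adique}, in Les tendances g\'eom\'etriques en alg\`ebre et th\'eorie des nombres, CNRS, 1966, 143--169.

\bibitem{Lu} G. Lusztig, {\em Fourier transforms on a semisimple Lie algebra over $\mathbb{F}_q$}, in Algebraic groups Utrecht 1986, Lecture Notes in Math. 1271, Springer, 1987, 177--188.

\bibitem{NY} B. C. Ng\^o and Z. Yun, {\em Character sheaves on loop Lie algebras: polar partition}, arXiv:2506.14584.

\bibitem{PR} S. Pauli and X.-F. Roblot, {\em On the computation of all extensions of a $p$-adic field of a given degree}, Math. Comp. 70 (2001), 1641--1659.

\bibitem{Se} J.-P. Serre, {\em Galois cohomology}, Springer, 1997.

\bibitem{ST} L. Spice and C.-C. Tsai, {\em Jordan decompositions in Lie algebras and their duals}, arXiv:2601.07168.

\bibitem{St-reg} R. Steinberg, {\em Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.

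\bibitem{St-end} R. Steinberg, {\em Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem{St-tor} R. Steinberg, {\em Torsion in reductive groups}, Adv. Math. 15 (1975), 63--92.

\bibitem{Ya} D. Yang, {\em On Moy--Prasad quotients over Laurent series fields}, arXiv:2603.12623.

\end{thebibliography}

\end{document}
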